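\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof that well-quasi-ordering\\ does not imply bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozin, Razgon and Zamaraev found a hereditary class of graphs that is well-quasi-ordered by induced subgraphs and yet has unbounded clique-width. We give a short proof of both properties, in which Higman's lemma is the only substantial result quoted.
\end{abstract}

\section{Introduction}

A quasi-order is a {\it well-quasi-order} ({\sc wqo}) if every infinite sequence $x_0,x_1,\ldots$ has terms $x_i\le x_j$ with $i<j$. The induced subgraph relation fails this condition on the class of all graphs, as the cycles show, but satisfies it on some hereditary classes, for instance on cographs \cite{Dam}. Daligault, Rao and Thomass\'e \cite{DRT} asked whether all such classes have bounded clique-width. Lozin, Razgon and Zamaraev \cite{LRZ15,LRZ18} showed that the answer is no, by means of a class $\mathcal D$ now known as the class of {\it power graphs}. Dawar and Sankaran \cite{DS} later gave another proof that $\mathcal D$ has unbounded clique-width, by interpreting grids in it in monadic second-order logic. In the opposite direction, Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} recently proved that clique-width is bounded in every hereditary class that remains {\sc wqo} when the vertices carry two labels.

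In this note we derive both properties of $\mathcal D$ from one fact: the multiples of a power of $2$ cut a power graph into identical {\it blocks}.

For clique-width, the proof in \cite{LRZ15} takes a balanced cut, counts path components on both sides, and treats two cases. We show instead that a part of a $k$-expression that misses one block meets at most $k$ blocks, so that $2k+1$ blocks can never be assembled. Following an expression upwards until it captures a whole row or column of a grid-like graph is a familiar device, see \cite{GR} and \cite[Lemma~1]{CFKLZ}, and our induction is a variant of it.

For well-quasi-ordering, we keep the plan of \cite{LRZ15}: a long interval contains any given graph of the class, while short intervals can be sorted by power and compared by Higman's lemma. The saving comes from describing each short interval by its position relative to a multiple of one fixed number. A graph then becomes a word of words over a finite alphabet. The maximal vertices, the two equivalence relations on intervals, and the auxiliary orders on graphs and matrices used in \cite{LRZ15} are no longer needed.

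Section~\ref{sec:main} introduces the class and its blocks. Sections~\ref{sec:cw} and~\ref{sec:wqo} establish the two properties. Section~\ref{sec:more}, which is not needed for the main result, applies the same proofs to a class with much larger clique-width.

\section{The main result}\label{sec:main}

The {\it power} $q(x)$ of a positive integer $x$ is the largest power of $2$ dividing $x$. Let $D$ be the graph on the positive integers in which distinct $x$ and $y$ are adjacent if and only if
\[
|x-y|=1\quad\text{or}\quad q(x)=q(y).
\]
We write $D[X]$ for the subgraph induced by $X$, and $D_n$ for $D[\{1,\ldots,n\}]$. The hereditary class $\mathcal D$ consists of the graphs isomorphic to finite induced subgraphs of $D$.

Let $N\ge 2$ be a power of $2$. Divisibility by $1,2,4,\ldots,N$ depends only on the remainder modulo $N$. Hence:
\begin{itemize}
\item[(P)] If $N$ does not divide $x$, then $q(x)<N$ and $q(x)$ depends only on $x \bmod N$. If $N$ divides $x$, then $q(x)\ge N$.
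\end{itemize}
The case $N=2$ shows that consecutive integers have different powers.

Once $N$ is fixed, a {\it block} is a set $\{tN+1,\ldots,tN+N-1\}$ with $t\ge0$ an integer. Here are the powers of $1,\ldots,16$, with the blocks for $N=4$ underlined:
\[
\underline{1\ 2\ 1}\ \ 4\ \ \underline{1\ 2\ 1}\ \ 8\ \ \underline{1\ 2\ 1}\ \ 4\ \ \underline{1\ 2\ 1}\ \ 16 .
\]
By (P), all blocks carry the same sequence of powers, so each of them induces a copy of $D_{N-1}$. Vertices of different blocks are never consecutive, so they are adjacent exactly when they have the same power.

We shall show that
\begin{itemize}
\item $\mathcal D$ has unbounded clique-width (Theorem~\ref{thm:cw}),
\item $\mathcal D$ is {\sc wqo} by the induced subgraph relation (Theorem~\ref{thm:wqo}).
\end{itemize}
Together these give the theorem of Lozin, Razgon and Zamaraev.

\begin{theorem}[\cite{LRZ15}]\label{thm:main}
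There is a hereditary class of graphs that is well-quasi-ordered by the induced subgraph relation and has unbounded clique-width.
\end{theorem}

\section{$\mathcal D$ has unbounded clique-width}\label{sec:cw}

A {\it $k$-expression} builds a graph, with vertex labels from $\{1,\ldots,k\}$, by four operations: creating a labelled vertex, taking a disjoint union, joining all vertices of one label to all vertices of another, and changing one label into another. The {\it clique-width} $\mathrm{cwd}(H)$ is the least $k$ for which some $k$-expression builds $H$. It does not increase on passing to an induced subgraph, since the unwanted vertices can be omitted from the expression.

A subexpression of an expression for $H$ builds a labelled graph on some set $U\subseteq V(H)$. All edges between $U$ and $V(H)\setminus U$ are added later, by operations that treat equally labelled vertices alike. This gives the standard fact:
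\begin{itemize}
\item[(L)] Vertices of $U$ with the same label have the same neighbours in $V(H)\setminus U$.
\end{itemize}

\begin{lemma}\label{lem:few}
Suppose that each block contains more than $k$ distinct powers. Let $H$ be the subgraph of $D$ induced by finitely many blocks, and let $U$ be the vertex set of a subexpression of a $k$-expression for $H$. If $U$ misses some block $B$ of $H$, then $U$ meets at most $k$ blocks.
\end{lemma}

\begin{proof}
The neighbours in $B$ of a vertex $u\in U$ are the vertices of power $q(u)$, and there is at least one. So, by (L), vertices of $U$ with the same label have the same power. In particular, at most $k$ powers occur in $U$, and $U$ contains no whole block.

Every block meeting $U$ therefore contains consecutive integers $u\in U$ and $v\notin U$. Let $u'\in U$ have the same label as $u$. Then $u'$ is adjacent to $v$ by (L), although $q(u')=q(u)\ne q(v)$. Hence $u'$ lies in the same block as $v$. Thus every block meeting $U$ has a label that occurs in no other block, and there are only $k$ labels.
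\end{proof}

\begin{theorem}\label{thm:cw}
Let $k\ge1$. If each block contains more than $k$ distinct powers, then any $2k+1$ blocks induce a graph of clique-width greater than $k$. In particular, $\mathrm{cwd}(D_n)>k$ whenever $n\ge(2k+1)2^{k+1}$.
\end{theorem}

\begin{proof}
Suppose that a $k$-expression builds the graph induced by $2k+1$ blocks. We show by induction that the vertex set of every subexpression meets at most $k$ blocks. This is clear for a single vertex, and joining and relabelling do not change the vertex set. A union of two sets, each meeting at most $k$ blocks, misses one of the $2k+1$ blocks, so by Lemma~\ref{lem:few} it again meets at most $k$ blocks. But the whole expression meets all $2k+1$ blocks, a contradiction.

For the second statement take $N=2^{k+1}$. Each block then contains the $k+1$ powers $1,2,\ldots,2^k$, and $D_n$ contains $2k+1$ blocks.
\end{proof}

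\section{$\mathcal D$ is well-quasi-ordered}\label{sec:wqo}

For a quasi-ordered set $M$, let $M^*$ be the set of finite words over $M$. Put $a_1\cdots a_m\le b_1\cdots b_n$ if there are indices $i_1<\cdots<i_m$ with $a_j\le b_{i_j}$ for all $j$.

\begin{lemma}[Higman \cite{Hig}]\label{lem:higman}
If $M$ is {\sc wqo}, then so is $M^*$.
\end{lemma}

A finite set $A$ is {\sc wqo} under equality. By two applications of the lemma, $(A^*)^*$ is {\sc wqo} as well.

\begin{lemma}\label{lem:noblock}
For fixed $N$, the graphs $D[X]$, where $X$ is finite and contains no block, are {\sc wqo} by the induced subgraph relation.
\end{lemma}

\begin{proof}
Split $X$ into {\it runs}, that is, maximal sets of consecutive integers. The {\it anchor} of a run $R$ is the least multiple $a$ of $N$ with $a\ge\min R$, and the {\it shape} of $R$ is the set $\{x-a: x\in R\}$. Since $R$ contains no block, it does not reach $a+N$. So every shape belongs to the finite set $A$ of subsets of $\{-N+1,\ldots,N-1\}$.

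Put two runs in the same {\it group} if their anchors have the same power. Let $x=a+s$ and $y=b+t$ be vertices in runs with anchors $a$ and $b$, respectively. By the maximality of runs and by (P),
\begin{itemize}
\item[(1)] $|x-y|=1$ if and only if $x$ and $y$ lie in the same run and $|s-t|=1$;
\item[(2)] $q(x)=q(y)$ if and only if either $s,t\ne0$ and $q(N+s)=q(N+t)$, or $s=t=0$ and the runs of $x$ and $y$ lie in the same group.
\end{itemize}
Thus adjacency depends only on the offsets $s,t$ and on whether the two vertices share a run or a group.

Write each group as the word of the shapes of its runs, in any order, and list these words, again in any order. This gives a word $w(X)\in(A^*)^*$. If $w(X)\le w(Y)$, then there is an injection from the runs of $X$ to the runs of $Y$ that preserves shapes, and under which two runs share a group if and only if their images do. Translate each run of $X$ onto its image. The resulting injection $X\to Y$ preserves offsets, so by (1) and (2) it embeds $D[X]$ in $D[Y]$ as an induced subgraph. Since $(A^*)^*$ is {\sc wqo}, the lemma follows.
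\end{proof}

\begin{theorem}\label{thm:wqo}
The class $\mathcal D$ is {\sc wqo} by the induced subgraph relation.
\end{theorem}

\begin{proof}
Given a sequence $D[X_0],D[X_1],\ldots$ in $\mathcal D$, choose $N$ larger than every element of $X_0$. If some $X_j$ with $j\ge1$ contains a block, then $D[X_j]$ contains an induced copy of $D_{N-1}$, and hence of $D[X_0]$. Otherwise Lemma~\ref{lem:noblock} applies to $D[X_1],D[X_2],\ldots$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The clique-width can be much larger}\label{sec:more}

The clique-width of a graph in $\mathcal D$ is at most logarithmic in its number of vertices \cite{LRZ18}. Well-quasi-ordering does not force this. Indeed, apart from the count of powers in a block, our proofs use only that (P) holds for $N=2$ and for arbitrarily large $N$, and other functions $q$ have this property.

\begin{theorem}
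There is a hereditary class, {\sc wqo} by the induced subgraph relation, that contains $n$-vertex graphs of clique-width at least $n^{1/2-o(1)}$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Let $N_j=2^{j!}$ for $j\ge1$. Redefine $q(x)$ to be the first non-zero term of the sequence $x\bmod N_1,\ x\bmod N_2,\ \ldots$, and define $D$ from $q$ as before. Each $N_j$ divides the next, so the first $j$ terms are less than $N_j$ and depend only on $x\bmod N_j$. If $N_j$ divides $x$, then these terms vanish and all later ones are multiples of $N_j$. Otherwise the $j$-th term is non-zero. Hence (P) holds for every $N=N_j$, including $N_1=2$. By the proof of Theorem~\ref{thm:wqo}, the finite induced subgraphs of $D$ are {\sc wqo}.

Now take $N=N_{j+1}$ and $r=N/N_j=N_j^{\,j}$. On each block, $q$ takes the $r$ distinct values $1,N_j,2N_j,\ldots,(r-1)N_j$, among others. By the first statement of Theorem~\ref{thm:cw} with $k=r-1$, any $2r-1$ blocks induce a graph of clique-width at least $r$. This graph has fewer than $2rN=2r^{2+1/j}$ vertices, and $j$ is arbitrary.
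\end{proof}

\begin{thebibliography}{9}

\bibitem{CFKLZ}
A.~Collins, J.~Foniok, N.~Korpelainen, V.~Lozin and V.~Zamaraev,
Infinitely many minimal classes of graphs of unbounded clique-width,
{\it Discrete Appl. Math.} 248 (2018), 145--152. arXiv:1701.08857.

\bibitem{DRT}
J.~Daligault, M.~Rao and S.~Thomass\'e,
Well-quasi-order of relabel functions,
{\it Order} 27 (2010), 301--315.

\bibitem{Dam}
P.~Damaschke,
Induced subgraphs and well-quasi-ordering,
{\it J. Graph Theory} 14 (1990), 427--435.

\bibitem{DS}
A.~Dawar and A.~Sankaran,
MSO undecidability for hereditary classes of unbounded clique-width,
arXiv:2011.02894.

\bibitem{DMT}
J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk,
Hereditary 2-WQO graph classes have bounded clique-width,
arXiv:2607.10939.

\bibitem{GR}
M.~C.~Golumbic and U.~Rotics,
On the clique-width of some perfect graph classes,
{\it Internat. J. Found. Comput. Sci.} 11 (2000), 423--443.

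\bibitem{Hig}
G.~Higman,
Ordering by divisibility in abstract algebras,
{\it Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{LRZ15}
V.~Lozin, I.~Razgon and V.~Zamaraev,
Well-quasi-ordering does not imply bounded clique-width,
{\it Proc. WG 2015}, Lecture Notes in Comput. Sci. 9224 (2016), 351--359. arXiv:1503.00571.

\bibitem{LRZ18}
V.~Lozin, I.~Razgon and V.~Zamaraev,
Well-quasi-ordering versus clique-width,
{\it J. Combin. Theory Ser. B} 130 (2018), 1--18.

\end{thebibliography}

\end{document}
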